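\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\remark}{\smallskip\noindent\textbf{Remark.} }
\newcommand{\proof}{\smallskip\noindent{\it Proof. }}
\newcommand{\proofof}[1]{\smallskip\noindent\textbf{Proof of #1.} }
\newcommand{\qed}{$\enspace\square$\medskip}
\newcommand{\erem}{$\enspace\lozenge$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\Ol}{\overline{\mathbb O}_\lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\IH}{I\!H^\bullet}
\newcommand{\gr}{\mathsf{Gr}}
\newcommand{\gd}{\check{\mathfrak g}}
\newcommand{\sll}{\mathfrak{sl}_2}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
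\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Hodge norms, Ginzburg's injectivity theorem\\
and loop Grassmannian cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginzburg proved that the cohomology of a cell closure in a
Bialynicki-Birula stratification injects into its intersection cohomology.
From this he deduced Peterson's conjecture on the cohomology of orbit
closures in the loop Grassmannian.

We give a short proof of the injectivity that uses neither the purity of
the intersection complex nor the decomposition theorem. Degrees above the
middle are handled by a hyperplane section. The other degrees are handled
by a differential inequality for the Hodge norm along a ray of K\"ahler
metrics.
\end{abstract}

\section{Main results.}

This note gives a new proof of Ginzburg's theorem \cite[Theorem 1.3]{G2}
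comparing ordinary and intersection cohomology. That theorem is the
geometric step in his proof of Peterson's conjecture.

Varieties and coefficients are complex throughout. For an irreducible
projective variety $Y$, we normalize the intersection complex $IC(Y)$ to be
the constant sheaf in degree $0$ on the smooth locus. The canonical morphism
$\C_Y\to IC(Y)$ induces a map of $H^\bullet(Y)$-modules
\begin{equation}
\varkappa:\ H^\bullet(Y)\longrightarrow \IH(Y).
\end{equation}

Suppose that $\C^*$ acts on a smooth projective variety $X$ with a finite
fixed point set $W$. By \cite{BB}, the attracting sets
$C_w=\{x\in X\mid \lim_{s\to0}s\cdot x=w\}$, $w\in W$, are affine spaces that
partition $X$. Put $X_w=\overline{C_w}$.

\begin{theorem}[Ginzburg]\label{main}
If the cells $C_w$ form a stratification of $X$, then
$\varkappa: H^\bullet(X_w)\to\IH(X_w)$ is injective for every $w\in W$.
Dually, the map $\IH(X_w)\to H_\bullet(X_w)$ is surjective.
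\end{theorem}

We will prove the following more general statement.

\begin{theorem}\label{general}
Let $Y$ be an irreducible projective variety and $\pi:M\to Y$ a resolution of
singularities with $M$ projective. Then $\Ker\varkappa\subset\Ker\pi^*$.
In particular, $\varkappa$ is injective if $H_\bullet(Y)$ is spanned by
classes of subvarieties.
\end{theorem}

This statement is also known. The first assertion is due to Weber \cite{We},
and the second follows from \cite{BBFGK}. The shortest derivations we know are
those of Bj\"orner--Ekedahl \cite[Theorem 2.1]{BE} and Hanamura--Saito
\cite[\S2.1]{HS}. They work over a finite field and quote Gabber's purity
theorem \cite{BBD}, together with Deligne's work on the Weil conjectures.
Ginzburg's proofs \cite{G2,G3} use pointwise purity of $IC(Y)$. For Schubert
varieties one can use its consequence, the parity vanishing of \cite{KL}.
Alternatively, one can quote the decomposition theorem, as in
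\cite[Theorem 3.2.1]{CM2}. That theorem is proved in \cite{BBD,Sa,CM1}, and a
recent preprint \cite{Cy}, of which we have seen only excerpts, derives it from
Deligne's semisimplicity theorem for local systems. For resolutions of
isolated singularities there is a direct proof in \cite{DF}.

Each of these derivations takes only a few lines, because the difficulty lies
in the theorem it quotes. The simplification made here is to replace both the
derivation and that theorem by one short argument. Of $IC(Y)$ we use only the
support condition. The other ingredients are resolution of singularities,
general hyperplane sections, Artin's vanishing theorem, the Hodge theory of
compact K\"ahler manifolds, and the fact that $\pi^*H^k(Y)$ is a Hodge
substructure of $H^k(M)$. No finite fields, weights of sheaves, perverse
$t$-structures or semisimplicity theorems are needed.

\medskip
We turn to the application. Let $G$ be a connected semisimple group of adjoint
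type, $\gr=G((z))/G[[z]]$ its loop Grassmannian, and $\gd$ the Langlands dual
Lie algebra. The $G[[z]]$-orbits $\OO_\lambda\subset\gr$ are indexed by the
anti-dominant weights $\lambda$ of $\gd$. Write $V_\lambda$ for the simple
$\gd$-module with a lowest weight vector $v_\lambda$ of weight $\lambda$.

Let $e\in\gd$ be a sum of nonzero root vectors, one for each simple root. Its
centralizer $\gd^e$ is abelian, and is graded by the Cartan element of the
principal $\sll$-triple through $e$. Let $\gr_\lambda$ be the connected
component of $\gr$ that contains $\OO_\lambda$. By
\cite[Proposition 1.7.2]{G1} there is a natural isomorphism of graded algebras
$\varphi:H^\bullet(\gr_\lambda)\to U(\gd^e)$. Peterson's conjecture, which is
\cite[Theorem 1.5]{G2}, is the following.

\begin{theorem}[Ginzburg]\label{peterson}
Restriction maps $H^\bullet(\gr_\lambda)$ onto $H^\bullet(\Ol)$, and $\varphi$
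descends to an isomorphism of graded algebras
$$H^\bullet(\Ol)\simeq U(\gd^e)/\Ann_{U(\gd^e)}(v_\lambda).$$
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{general}.}\label{top}

In this section and the next we work in a setting that is stable under general
hyperplane sections. Let $Y\subset\PP^N$ be a closed subvariety, possibly
reducible, and let $M$ be a smooth projective variety of pure dimension $n$.
Let $\pi:M\to Y\subset\PP^N$ be a morphism whose differential is injective on a
dense open subset of $M$. Consider the graded subalgebra
$$B=\pi^*H^\bullet(Y)\subset H^\bullet(M).$$
Hodge theory enters only through the next result, which is proved in
\S\ref{hodge}.

\begin{proposition}\label{ideal}
Let $n\geq1$. A graded ideal of $B$ that vanishes in all degrees $>n$ is zero.
\end{proposition}

We recall two standard facts about constructible sheaves.

\smallskip
(a) {\it Artin vanishing} \cite[Theorem 3.1.13]{La}. A constructible sheaf on
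an affine variety, with support of dimension $\leq d$, has no cohomology in
degrees $>d$.

(b) Let $\iota:P\hookrightarrow\PP^N$ be a hyperplane. There is a morphism
$\iota^*\K[-2]\to\iota^!\K$, functorial in the bounded constructible complex
$\K$. It is an isomorphism if $P$ is transverse to a Whitney stratification
adapted to $\K$; see \cite[Proposition 5.4.13]{KS}.

\begin{lemma}\label{sheaf}
Let $\F$ be a bounded constructible complex on $Y$ such that
\begin{equation}\label{support}
\HH^j\F=0\ \text{ for } j\leq0,\qquad
\dim\supp\HH^j\F\leq n-j\ \text{ for } j>0.
\end{equation}
Then, for any morphism $\F\to\C_Y$, the composite
$H^\bullet(Y,\F)\to H^\bullet(Y)\to H^\bullet(M)$ is zero.
\end{lemma}

\proof We use induction on $n$. If $n=0$ then $\F=0$, so let $n\geq1$. The
composite is $H^\bullet(Y)$-linear, hence its image is a graded ideal of $B$.
By Proposition \ref{ideal}, it suffices to treat degrees $k>n$.

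View $\F$ as a complex on $\PP^N$, and choose a general hyperplane $P$. By
Bertini's theorem, $P$ is transverse to a Whitney stratification adapted to
$\F$, and $M'=\pi^{-1}(P)$ is smooth of pure dimension $n-1$. Moreover, $M'$
contains no component of the locus where $d\pi$ fails to be injective. Thus
$M'\to Y\cap P$ and $\iota^*\F$ satisfy our hypotheses with $n-1$ in place
of $n$.

Apply (b) to the morphism $\F\to\C_Y\to R\pi_*\C_M$. With proper base change,
this gives a commutative diagram
$$
\begin{array}{ccccc}
H^{k-2}(P,\iota^*\F)&\stackrel{\sim}{\longrightarrow}&H^k(P,\iota^!\F)
 &\longrightarrow&H^k(Y,\F)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
H^{k-2}(M')&\longrightarrow&H^k(P,\iota^!R\pi_*\C_M)
 &\longrightarrow&H^k(M).
\end{array}
$$
The cokernel of the top row embeds in $H^k(\PP^N\setminus P,\F)$. By (a) and
(\ref{support}), we have $H^i(\PP^N\setminus P,\HH^j\F)=0$ whenever $i+j>n$.
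So the top row is surjective for $k>n$. The left vertical arrow is zero by
induction, and therefore the right one is zero.\qed

\proofof{Theorem \ref{general}}
Let $n=\dim Y$. As in \cite{BE,HS}, form the distinguished triangle
$\F\to\C_Y\to IC(Y)\to\F[1]$. Then $\Ker\varkappa$ is the image of
$H^\bullet(Y,\F)$. By the definition of the intersection complex,
$$\HH^jIC(Y)=0\ \text{ for } j<0,\qquad
\dim\supp\HH^jIC(Y)<n-j\ \text{ for } j>0.$$
The map $\C_Y\to\HH^0IC(Y)$ is an isomorphism on a dense open set, hence is
injective. It follows that $\HH^j\F=0$ for $j\leq0$, that $\HH^1\F$ is
supported on the singular locus, and that $\HH^j\F=\HH^{j-1}IC(Y)$ for
$j\geq2$. Thus (\ref{support}) holds, and Lemma \ref{sheaf} gives
$\Ker\varkappa\subset\Ker\pi^*$.

Now let $Z\subset Y$ be an irreducible closed subvariety. Take a component of
$\pi^{-1}(Z)$ that dominates $Z$ and cut it by general hyperplane sections of
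$M$. This produces a subvariety $\widetilde Z$ that is generically finite over
$Z$, so $\pi_*[\widetilde Z]$ is a positive multiple of $[Z]$. If the classes
$[Z]$ span $H_\bullet(Y)$, then $\pi_*$ is surjective and
$\Ker\pi^*=0$.\qed

\proofof{Theorem \ref{main}}
By hypothesis, $X_w$ is a union of cells, and the boundary of each cell is a
union of cells of smaller dimension. The classes of the cell closures therefore
form a basis of $H_\bullet(X_w)$; see \cite[Example 19.1.11]{Fu}. Now apply
Theorem \ref{general}.\qed

\remark Some input of Lefschetz type cannot be avoided. Let $Y$ be the
projective cone over a smooth variety $V$ of dimension $n-1$. In degrees
$2\leq k\leq n$, the kernel of $\varkappa$ is the kernel of the Lefschetz
operator $H^{k-2}(V)\to H^k(V)$.\erem

\section{Proof of Proposition \ref{ideal}.}\label{hodge}

Let $\theta$ be the pull-back to $M$ of the Fubini--Study form, and let $\eta$
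be a K\"ahler form on $M$. We consider the K\"ahler forms
$$\omega=\theta+t\eta,\qquad t>0.$$
The same letters denote multiplication by these forms or by their classes.
Identifying $H^\bullet(M)$ with the $\omega$-harmonic forms gives it an inner
product $\langle\ ,\ \rangle_t$. The {\it Hodge norm} $\|x\|_t$ is the least
$L^2$-norm of a closed form representing $x$. We will compare an upper and a
lower bound for the numbers $\|\eta^mx\|_t$ as $t\to0$. All classes below are
homogeneous.

We need the following facts from K\"ahler geometry; see \cite[Ch.~6]{Vo}. The
operator $\omega$ and its pointwise adjoint $\Lambda$ preserve harmonic forms.
They satisfy $[\omega,\Lambda]=k-n$ in degree $k$, and so generate an action of
$\sll$ on $H^\bullet(M)$. Let $J$ act on $H^{p,q}(M)$ by $i^{p-q}$. If
$x=\sum_r\omega^rx_r$ is the Lefschetz decomposition of $x\in H^k(M)$, then
\begin{equation}\label{HR}
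\|x\|_t^2=\sum_r c_{k,r}\int_M\omega^{n-k+2r}\,x_r\,\overline{Jx_r}.
\end{equation}
Here the constants depend only on $n,k,r$, and $c_{n,0}=\pm1$. The primitive
classes $x_r$ are the unique solution of a linear system whose coefficients are
polynomials in $t$. Hence {\it $\|x\|_t^2$ is a rational function of $t$}. So is
the operator $\Lambda$ on $H^\bullet(M)$, being the adjoint of $\omega$.

At a point of $M$, choose a basis $\zeta_1,\ldots,\zeta_n$ of
$(1,0)$-covectors such that
$$\eta=i\sum_j\zeta_j\wedge\bar\zeta_j,\qquad
\omega=i\sum_j\mu_j\,\zeta_j\wedge\bar\zeta_j,\qquad
\mu_j=\theta_j+t,\quad\theta_j\geq0.$$
All the $\theta_j$ are positive where $d\pi$ is injective, that is, almost
everywhere. The monomials $\zeta_I\wedge\bar\zeta_K$ are orthogonal for every
$t$. Write $|\cdot|_t$ and $dv_t$ for the pointwise norm and the volume form of
$\omega$, and $dv$ for the volume form of $\eta$. Since
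$|\zeta_j|_t^2=1/\mu_j$ and $dv_t=\mu_1\cdots\mu_n\,dv$, we have
\begin{equation}\label{point}
|\zeta_I\wedge\bar\zeta_K|_t^2\,dv_t=\prod_j\mu_j^{-\epsilon_j}\,dv,
\end{equation}
where $\epsilon_j$ is $1$, $0$ or $-1$ according as $j$ lies in both, one or
neither of $I$ and $K$.

\begin{lemma}\label{upper}
If $x\in B$ and $m\geq1$, then $t^m\|\eta^mx\|_t^2\to0$ as $t\to0$.
\end{lemma}

\proof The variety $Y$ is a retract of an open neighborhood in $\PP^N$. So $x$
is represented by $\pi^*\psi$, where $\psi$ is a smooth closed form on that
neighborhood. Since $\theta\leq\omega$, the map $d\pi$ does not increase
lengths. Thus $|\pi^*\psi|_t$ is bounded on $M$, uniformly in $t$. By
(\ref{point}), there are constants $c,c'$ independent of $t$ such that
$$t^m\|\eta^mx\|_t^2\ \leq\ c\,t^m\!\int_M|\eta^m|_t^2\,dv_t
\ =\ c'\!\int_M\ \sum_{|I|=m}\ \prod_{j\in I}\frac{t}{\mu_j}\,
\prod_{j\notin I}\mu_j\ dv.$$
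The last integrand is uniformly bounded for $t\leq1$, and it tends to $0$
almost everywhere. The lemma follows by dominated convergence.\qed

Let $\eta^*$ be the adjoint of $\eta$ on $H^\bullet(M)$ with respect to
$\langle\ ,\ \rangle_t$. From now on a prime denotes $d/dt$.

\begin{lemma}\label{convex}
For any nonzero $x\in H^\bullet(M)$, the function $f=\|x\|_t^2$ satisfies
$$(\log f)''\ \geq\ \frac{\|\eta^*x\|_t^2-\|\eta x\|_t^2}{f}.$$
\end{lemma}

\proof Put $A=[\eta,\Lambda]$. On forms, $A$ multiplies
$\zeta_I\wedge\bar\zeta_K$ by $\sum_j\epsilon_j/\mu_j$; this is the identity
$[\omega,\Lambda]=k-n$ applied in each variable separately. So $A$ is
self-adjoint on forms. By (\ref{point}), the $L^2$-product satisfies
$(\phi,\phi)_t'=-(A\phi,\phi)_t$ for any fixed form $\phi$.

Both properties pass to cohomology. Indeed, let $\phi,\psi$ be the harmonic
representatives of classes $x,y$. Since $\Lambda\phi$ and $\omega\psi$ are
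harmonic,
$$\langle Ax,y\rangle_t=(\eta\Lambda\phi,\psi)_t-(\eta\phi,\omega\psi)_t
=(A\phi,\psi)_t.$$
Hence $A=A^*$ on $H^\bullet(M)$. Further, the function
$s\mapsto(\phi,\phi)_s-\|x\|_s^2$ is nonnegative and vanishes at $s=t$, so its
derivative vanishes there. By polarization,
\begin{equation}\label{first}
\langle x,y\rangle_t'=-\langle Ax,y\rangle_t
\qquad\text{for fixed } x,y\in H^\bullet(M).
\end{equation}

Differentiating $[\omega,\Lambda]=k-n$ on cohomology gives
$[\omega,\Lambda']=-A=-A^*=-[\omega,\eta^*]$. The map $[\omega,\,\cdot\,]$ is
injective on the weight $-2$ subspace of the $\sll$-module
$\End H^\bullet(M)$. Hence $\Lambda'=-\eta^*$ and $A'=-[\eta,\eta^*]$. Applying
(\ref{first}) twice, we obtain
$$f'=-\langle Ax,x\rangle_t,\qquad
f''=\|Ax\|_t^2+\|\eta^*x\|_t^2-\|\eta x\|_t^2.$$
The lemma follows, since $(f')^2\leq f\,\|Ax\|_t^2$ by the Cauchy--Schwarz
inequality.\qed

\begin{lemma}\label{lower}
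Let $x\in H^\bullet(M)$. If $t^m\|\eta^mx\|_t^2\to0$ as $t\to0$ for every
$m\geq0$, then $x=0$.
\end{lemma}

\proof Suppose that $x\neq0$. Let $a_j$ be the order of vanishing at $t=0$ of
the rational function $f_j=\|\eta^jx\|_t^2$, with $a_j=\infty$ if $f_j=0$. The
hypothesis says that $a_j+j>0$ for all $j$. Let $m\geq0$ be the least index with
$a_{m+1}>a_m-2$; it exists because $\eta$ is nilpotent. For $j\leq m$, the order
$a_j$ is then finite and $a_j\geq a_m+2(m-j)$. Therefore
$$a_0+\cdots+a_m\ \geq\ (m+1)(a_m+m)\ >\ 0.$$

For $1\leq j\leq m$ we have $f_j=\langle\eta^*\eta^jx,\eta^{j-1}x\rangle_t$,
whence $\|\eta^*\eta^jx\|_t^2\geq f_j^2/f_{j-1}$. So Lemma \ref{convex} gives
$$(\log f_0)''\geq-\frac{f_1}{f_0},\qquad
(\log f_j)''\geq\frac{f_j}{f_{j-1}}-\frac{f_{j+1}}{f_j}\quad(1\leq j\leq m).$$
Adding these inequalities and multiplying by $t^2$, we get
$$t^2\,\bigl(\log(f_0\cdots f_m)\bigr)''\ \geq\ -t^2f_{m+1}/f_m.$$
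As $t\to0$, the left side tends to $-(a_0+\cdots+a_m)<0$. The right side tends
to $0$ by the choice of $m$. This is a contradiction.\qed

\proofof{Proposition \ref{ideal}}
Suppose that the ideal is nonzero. Choose in it a nonzero element $x$ of the
largest possible degree $k$. Then $k\leq n$, and $xB^j=0$ for all $j>0$. By
Lemmas \ref{upper} and \ref{lower}, we reach a contradiction once we show that
$\|x\|_t\to0$ as $t\to0$.

The class of $\theta$ lies in $B^2$, so $\omega x=t\eta x$. For each $t$, write
$x=y+z$ with $\omega y=0$ and $z\perp\Ker\omega$. In a finite dimensional
$\sll$-module, the nonzero eigenvalues of $\Lambda\omega$ are positive
integers. Hence, by Lemma \ref{upper},
$$\|z\|_t^2\ \leq\ \|\omega z\|_t^2\ =\ t^2\|\eta x\|_t^2\ \longrightarrow\ 0.$$
If $k<n$, then $y=0$ by the hard Lefschetz theorem for $M$, and we are done.

Let $k=n$. The map $\pi^*$ is a morphism of mixed Hodge structures
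\cite[8.2.2]{De}, so its image $B^n$ is stable under $J$ and under complex
conjugation. As $n\geq1$, this gives $x\cdot\overline{Jx}=0$. The class $y$ is
primitive, so $|\int_My\,\overline{Jy}|=\|y\|_t^2$ by (\ref{HR}). Also,
$|\int_Mu\,\overline{Jv}|\leq\|u\|_t\|v\|_t$ for all $u,v\in H^n(M)$, because
$J$ and the Hodge star are isometries. Expanding
$\int_M(y+z)\,\overline{J(y+z)}=0$, we find
$$\|y\|_t^2\ \leq\ 2\|y\|_t\|z\|_t+\|z\|_t^2.$$
Thus $\|y\|_t\leq3\|z\|_t$, and again $\|x\|_t\to0$.\qed

\remark Several ideas in this section come from elsewhere. Letting
$\theta+t\eta$ tend to $\theta$, alongside an induction by hyperplane sections,
is a method of de Cataldo and Migliorini \cite{CM1}. Lemma \ref{convex} is a
form of Griffiths' curvature formula for Hodge bundles; for the K\"ahler cone,
see X.~Wang \cite{Wa}. The growth of Hodge norms is the subject of
\cite{Sc,CKS}, and Sabbah and Schnell \cite{SS} obtain it directly from
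estimates for harmonic bundles. The telescoping sum in Lemma \ref{lower} is
modelled on the Pl\"ucker formulas for holomorphic curves. That lemma takes the
place of the relative hard Lefschetz theorem, of which Amini, Huh and Larson
\cite{AHL} have proved a version for abstract Lefschetz modules.\erem

\section{The loop Grassmannian.}

It remains to deduce Theorem \ref{peterson}. The deduction is that of
\cite[\S3]{G2}, with one saving. Since Theorem \ref{general} requires no smooth
ambient variety, we can apply it to $\Ol$ itself, and no infinite dimensional
thickening of $\gr$ is needed.

As in \cite{G2}, the link with $\gd$ is the geometric Satake equivalence, which
we quote and do not claim to simplify. We use it in the following form
\cite[Theorems 1.4.1 and 1.7.6]{G1}.

\begin{theorem}\label{satake}
There is a linear isomorphism $\IH(\Ol)\simeq V_\lambda$ that takes
$\varkappa(1)$ to $v_\lambda$, and takes the action of any
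$u\in H^\bullet(\gr_\lambda)$ to the action of $\varphi(u)$.
\end{theorem}

\proofof{Theorem \ref{peterson}}
The orbits of an Iwahori subgroup on $\gr$ are affine spaces, and the
irreducible projective variety $\Ol$ is a finite union of them; see \cite{Lu}.
The classes of the Iwahori orbit closures in $\gr_\lambda$ form a basis of
$H_\bullet(\gr_\lambda)$, and those contained in $\Ol$ form a basis of
$H_\bullet(\Ol)$. Hence the restriction map
$\rho:H^\bullet(\gr_\lambda)\to H^\bullet(\Ol)$ is surjective. By Theorem
\ref{general}, the map $\varkappa$ is injective for $Y=\Ol$.

For $u\in H^\bullet(\gr_\lambda)$, Theorem \ref{satake} identifies
$\varkappa(\rho(u))=u\cdot\varkappa(1)$ with $\varphi(u)v_\lambda$. So
$\rho(u)=0$ if and only if $\varphi(u)v_\lambda=0$. In other words,
$\varphi(\Ker\rho)=\Ann_{U(\gd^e)}(v_\lambda)$, as required.\qed

{\footnotesize
\begin{thebibliography}{BBFGK}

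\bibitem[AHL]{AHL} O. Amini, J. Huh, M. Larson,
{\it A decomposition theorem for Lefschetz modules}, arXiv:2511.02026.

\bibitem[BBFGK]{BBFGK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, O. Gabber,
L. Kaup, {\it Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es
en homologie d'intersection}, Ann. of Math. {\bf 141} (1995), 147--179.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne,
{\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[BB]{BB} A. Bialynicki-Birula,
{\it Some theorems on actions of algebraic groups},
Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem[BE]{BE} A. Bj\"orner, T. Ekedahl,
{\it On the shape of Bruhat intervals},
Ann. of Math. {\bf 170} (2009), 799--817.

\bibitem[CKS]{CKS} E. Cattani, A. Kaplan, W. Schmid,
{\it Degeneration of Hodge structures},
Ann. of Math. {\bf 123} (1986), 457--535.

\bibitem[CM1]{CM1} M. A. de Cataldo, L. Migliorini,
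{\it The Hodge theory of algebraic maps},
Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 693--750.

\bibitem[CM2]{CM2} M. A. de Cataldo, L. Migliorini,
{\it Hodge-theoretic aspects of the Decomposition Theorem}, arXiv:0710.2708.

\bibitem[Cy]{Cy}
{\it Cyclic covers, perverse sheaves and the decomposition theorem},
preprint, arXiv:2612.50960.

\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge III},
Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem[DF]{DF} V. Di Gennaro, D. Franco,
{\it On the topology of a resolution of isolated singularities, II},
J. Singul. {\bf 20} (2020), 95--102.

\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[G1]{G1} V. Ginzburg,
{\it Perverse sheaves on a loop group and Langlands' duality},
arXiv:alg-geom/9511007.

\bibitem[G2]{G2} V. Ginzburg,
{\it Loop Grassmannian cohomology, the principal nilpotent and Kostant theorem},
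arXiv:math/9803141.

\bibitem[G3]{G3} V. Ginzburg, {\it Variations on themes of Kostant},
arXiv:0710.1443.

\bibitem[HS]{HS} M. Hanamura, M. Saito,
{\it Weight filtration on the cohomology of algebraic varieties},
arXiv:math/0605603.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\it Sheaves on manifolds},
Springer, 1990.

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig,
{\it Schubert varieties and Poincar\'e duality},
Proc. Sympos. Pure Math. {\bf 36} (1980), 185--203.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Lu]{Lu} G. Lusztig,
{\it Singularities, character formulas, and a $q$-analog of weight
multiplicities}, Ast\'erisque {\bf 101--102} (1983), 208--229.

\bibitem[SS]{SS} C. Sabbah, C. Schnell,
{\it Degenerating complex variations of Hodge structure in dimension one},
arXiv:2206.08166.

\bibitem[Sa]{Sa} M. Saito, {\it Modules de Hodge polarisables},
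Publ. RIMS {\bf 24} (1988), 849--995.

\bibitem[Sc]{Sc} W. Schmid,
{\it Variation of Hodge structure: the singularities of the period mapping},
Invent. Math. {\bf 22} (1973), 211--319.

\bibitem[Vo]{Vo} C. Voisin,
{\it Hodge theory and complex algebraic geometry I},
Cambridge Univ. Press, 2002.

\bibitem[Wa]{Wa} X. Wang,
{\it A flat Higgs bundle structure on the complexified K\"ahler cone},
arXiv:1612.02182.

\bibitem[We]{We} A. Weber, {\it Pure homology of algebraic varieties},
Topology {\bf 43} (2004), 635--644.

\end{thebibliography}
}

\end{document}
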